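\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{\bf Non-zero common bases: the gap and the lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two matroids whose elements are labeled from an abelian group, a common basis is non-zero if its labels do not sum to zero.
H\"orsch, Imolay, Mizutani, Oki and Schwarcz showed that such a basis can be found in polynomial time when the group has no element of order two, and they left the complexity of the weighted problem open.
We settle this question.
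For every nontrivial group, finding a minimum-weight non-zero common basis takes exponentially many oracle calls, even with weights $0$ and $1$.
We also determine how well the problem can be approximated in terms of the gap, which is the amount by which a common basis is heavier than a lightest one.
For groups without elements of order two, the least gap of a non-zero common basis can be approximated within a factor of $2$ in polynomial time, and within no smaller factor.
For nonnegative weights, our algorithm improves the known approximation ratio for the total weight from $2$ to $3/2$.
The algorithm rests on the block partition of a shortest non-zero cycle.
Combining this partition with the prime partition given by tight sets, we further show that the lattice generated by differences of common bases contains twice every integer vector of its linear hull.
\end{abstract}

\section{Introduction}

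A non-zero constraint labels the elements of a ground set from an abelian group and forbids the solutions whose labels sum to zero.
Parity constraints are of this form.
So is the requirement that a solution be strictly worse than the optimum, which leads to next-to-optimal problems.
Non-zero constraints also govern the computation of the nucleolus.
Each round of the scheme of Maschler et al.\ \cite{MPS79} asks for a coalition of minimum excess outside a linear subspace, and Ebert and Ellerbrock \cite{EE26} showed that this is equivalent to optimization under a non-zero constraint.
This paper studies such constraints on the common bases of two matroids.

The basic question is whether a tractable problem stays tractable once a non-zero constraint is added.
The answer is positive for, e.g., submodular minimization \cite{GR95}, shortest paths in undirected group-labeled graphs \cite{IY22}, and bases of one matroid \cite{HIMOS24,LX24}.
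Next-to-optimal perfect matchings can also be found efficiently \cite{EHTW25}.
For two matroids, H\"orsch et al.\ \cite{HIMOS24} proved that a non-zero common basis can be found in polynomial time if and only if the group has no element of order two.
They solved the weighted problem when both matroids are partition matroids, and when one is a partition matroid with two classes.
For general matroids and groups without elements of order two, they gave a $2$-approximation for nonnegative weights and left the complexity of the exact problem open.

A related structure appears in the work of Xiao and Fang \cite{XF23} on arboricity games; see \cite{LXF26} for matroid covering games.
They read a partition into prime sets and an ancestor relation off a lattice of tight sets.
They then show that an optimal spanning tree can always be changed by moving one unit between a prime set and an ancestor, and that these moves determine the next level of excess.
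For two matroids, the two ancestor relations together form the classical exchange digraph, and a move is now a cycle.
It turns out that a cheapest move may be impossible to perform.
When this happens, its elements fall into blocks, and a move on two consecutive blocks is possible at no more than twice the cost.

We make two contributions.
The first is the answer to the question of H\"orsch et al.
The weighted problem is intractable for every nontrivial group (Theorem \ref{thm:hard}).
For groups without elements of order two, the gap between the optimum and the unconstrained optimum has approximation threshold exactly $2$, and for nonnegative weights the total weight can be approximated within $3/2$ (Theorem \ref{thm:main}).
The second is the block partition itself, which holds in any digraph labeled from any abelian group.
Together with the prime partition, it shows that twice any integer vector in the linear hull of the differences of common bases is an integer combination of these differences (Theorem \ref{thm:lattice}).
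This is a counterpart of a theorem of Lov\'asz \cite{Lova87} on perfect matchings.
The lattice was previously described for one matroid and for special pairs by Rieder \cite{Ried91}, and the results of \cite{HIMOS24} imply that its index is a power of two.

Section \ref{sec:prelim} fixes notation, and Section \ref{sec:known} collects the known results that we use.
Section \ref{sec:hard} proves the lower bound.
Section \ref{sec:blocks} develops the block partition.
Section \ref{sec:lattice} applies it to the lattice of common bases, and Section \ref{sec:alg} applies it to the weighted problem.
Section \ref{sec:end} lists what remains open.

\section{Preliminaries}
\label{sec:prelim}

Let $M_1$ and $M_2$ be matroids on a set $E$ of $n$ elements, with rank functions $r_1$ and $r_2$.
Let $\Gamma$ be an abelian group, $\psi:E\to\Gamma$ a labeling, and $w:E\to\mathbb{Q}$ a weight function.
For a function $f$ and a set $S$, we write $f(S)=\sum_{e\in S}f(e)$, and $\chi_S$ is the incidence vector of $S$.
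A common basis $B$ is \emph{non-zero} if $\psi(B)\ne0$.
The problem \textsc{Weighted Non-Zero Common Basis} asks for a non-zero common basis of minimum weight, and we denote this weight by $\OPT$.
Let $w^*$ be the minimum weight of any common basis.
The \emph{gap} of a common basis $B$ is $w(B)-w^*$.
As in \cite{HIMOS24}, matroids are given by independence oracles, and a group operation or a test for zero counts as one step.

Our digraphs have no loops and no parallel arcs, but opposite arcs are allowed.
Paths and cycles are directed and simple.
For a path $R$, we write $R[u,v]$ for its subpath from $u$ to $v$.
Multisets of arcs are treated as nonnegative integer vectors, so that $F+F'$ and $F\le F'$ have their usual meaning.
A \emph{circulation} is a multiset $F$ of arcs in which every vertex $v$ has equal indegree and outdegree, denoted by $\deg_F(v)$.
Every circulation is a sum of cycles.
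A \emph{$k$-cover} of a vertex set $X$ is a circulation with degree $k$ on $X$ and degree $0$ elsewhere.

Suppose that the arcs have lengths $\ell$ and the vertices have labels $\varphi$ in an abelian group.
A circulation $F$ has \emph{length} $\ell(F)$ and \emph{label} $\varphi(F)=\sum_v\deg_F(v)\varphi(v)$.
It is \emph{non-zero} if $\varphi(F)\neq0$.
The lengths are \emph{conservative} if no cycle has negative length.
A cycle $K$ is \emph{rigid} if every other $1$-cover of $V(K)$ is strictly longer than $K$.

\section{Known results on tight sets and exchanges}
\label{sec:known}

General background for this section can be found in \cite{Schr03}.

Let $B_0$ be a common basis.
A set $T\subseteq E$ is \emph{tight for $B_0$ in $M_i$} if $|B_0\cap T|=r_i(T)$.
By submodularity, the tight sets are closed under union and intersection.
Call $x\in B_0$ an \emph{$M_i$-ancestor} of $y\notin B_0$ if every tight set containing $y$ contains $x$.
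The smallest tight set containing $y$ is its fundamental circuit.
So $x$ is an $M_i$-ancestor of $y$ exactly when $B_0-x+y$ is a basis of $M_i$.
Moreover, $T$ is tight if and only if it contains the ancestors of all elements of $T\setminus B_0$.

The \emph{exchange digraph} $D(B_0)$ has vertex set $E$.
It has an arc $xy$ of \emph{type 1} whenever $x$ is an $M_1$-ancestor of $y$, and an arc $yx$ of \emph{type 2} whenever $x$ is an $M_2$-ancestor of $y$.
A $1$-cover of $X$ is thus the union of two perfect matchings on $X$, one of each type.
For a cycle $C$ of $D(B_0)$, let
\[
d_C=\chi_{V(C)\setminus B_0}-\chi_{V(C)\cap B_0}.
\]
Give each arc entering $y\notin B_0$ the length $w(y)$, and each arc entering $x\in B_0$ the length $-w(x)$.
Put $\varphi(y)=\psi(y)$ for $y\notin B_0$ and $\varphi(x)=-\psi(x)$ for $x\in B_0$.
Then every $1$-cover of $X$ has length $w(B_0\sd X)-w(B_0)$ and label $\psi(B_0\sd X)-\psi(B_0)$.
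In particular, a cycle of $D(B_0)$ is rigid if and only if it is the only $1$-cover of its vertex set.

\begin{theorem}[Brualdi, Krogdahl; see {\cite[Chapters 39 and 41]{Schr03}}]
\label{thm:exchange}
Let $B_0$ be a common basis.
\begin{enumerate}
\item[(a)] For every common basis $B$, the set $B_0\sd B$ has a $1$-cover in $D(B_0)$.
\item[(b)] If $X$ has exactly one $1$-cover in $D(B_0)$, then $B_0\sd X$ is a common basis.
\item[(c)] If $B_0$ has minimum weight, then the lengths in $D(B_0)$ are conservative.
\end{enumerate}
\end{theorem}

\begin{theorem}[H\"orsch et al.\ \cite{HIMOS24}]
\label{thm:cycle}
In a digraph with conservative lengths and labels from an abelian group, one can find a shortest non-zero cycle, or decide that there is none, in polynomial time.
\end{theorem}

Theorem \ref{thm:cycle} is stated in \cite{HIMOS24} for arc labels; our version follows by moving the label of each vertex to the arcs entering it.
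The next lemma is from the same paper.

\begin{lemma}
\label{lem:lower}
Let $B_0$ be a minimum-weight common basis with $\psi(B_0)=0$, and let $B$ be a non-zero common basis.
Then $D(B_0)$ has a non-zero cycle of length at most $w(B)-w^*$.
\end{lemma}

\begin{proof}
A $1$-cover of $B_0\sd B$ has label $\psi(B)\ne0$ and length $w(B)-w^*$.
One of its cycles is non-zero, and the others have nonnegative length.
\end{proof}

\section{The gap and its hardness}
\label{sec:hard}

Our hard instances have a single set whose tightness characterizes the minimum-weight common bases.
We remove the common bases that miss tightness by exactly one unit, except for those in a hidden family.
Hiding a basis among circuit-hyperplanes is a standard device \cite{JK82}, also used in \cite{HIMOS24} for the group of order two.
The matroids below are of the split type studied in \cite{BKSYY23}, but we verify all their properties directly.

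Fix integers $k\ge1$ and $m\ge k+2$.
Let $E=\{e_1,f_1,\ldots,e_m,f_m\}$ and $W=\{f_1,\ldots,f_m\}$.
For $J\subseteq\{1,\ldots,m\}$, let
\[
T_J=\{f_i:i\in J\}\cup\{e_i:i\notin J\}.
\]
Let $M_1$ be the partition matroid whose bases are the sets $T_J$.
Call $T_J$ a \emph{candidate} if $|J|=k+1$.
Note that no candidate arises from another by a single exchange.
Given a family $\mathcal{H}$ of $(k+1)$-subsets of $\{1,\ldots,m\}$, call a candidate $T_J$ \emph{excluded} if $J\notin\mathcal{H}$, and let
\[
\mathcal{B}_{\mathcal{H}}=\{B\subseteq E:\ |B|=m,\ |B\cap W|\ge k,\ B\text{ is not an excluded candidate}\}.
\]

\begin{lemma}
\label{lem:matroid}
The family $\mathcal{B}_{\mathcal{H}}$ is the family of bases of a matroid $M_{\mathcal{H}}$.
A set $I$ is independent in $M_{\mathcal{H}}$ if and only if $|I|\le m$, $|I\setminus W|\le m-k$, and $I$ is not an excluded candidate.
\end{lemma}

\begin{proof}
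The family contains $W$.
Let $B,B'\in\mathcal{B}_{\mathcal{H}}$ and $x\in B\setminus B'$.
We need $y\in B'\setminus B$ with $B-x+y\in\mathcal{B}_{\mathcal{H}}$, and we may assume that $|B'\setminus B|\ge2$.
If $|(B-x)\cap W|\ge k$, then at most one choice of $y$ gives a candidate, and any other choice works.
Otherwise $|(B-x)\cap W|=k-1$, so there is $y\in(B'\setminus B)\cap W$.
Then $B-x+y$ has exactly $k$ elements of $W$ and is not a candidate.

The conditions on $I$ are clearly necessary, and they are sufficient when $|I|=m$.
If $|I|<m$, add elements of $W$ to $I$ to obtain a set $B$ of size $m$.
Then $|B\cap W|\ge k$.
If $B$ is a candidate, replace the last added element by an element of $W\setminus B$, which exists since $m>k+1$.
The result is not a candidate, so it is a basis containing $I$.
\end{proof}

Let $g\neq0$ be an element of $\Gamma$.
Put $w=\chi_W$, $\psi(e_1)=-kg$ and $\psi(f_1)=(1-k)g$, and put $\psi(e_i)=0$ and $\psi(f_i)=g$ for $i\ge2$.
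Then
\[
w(T_J)=|J|\qquad\text{and}\qquad\psi(T_J)=(|J|-k)g.
\]
The common bases of $M_1$ and $M_{\mathcal{H}}$ are the sets $T_J$ with $|J|=k$, with $J\in\mathcal{H}$, or with $|J|\ge k+2$.
Hence $w^*=k$, and the common bases of gap $0$ have label zero.
Those with $J\in\mathcal{H}$ are non-zero and have gap $1$.
All others have gap at least $2$.

\begin{theorem}
\label{thm:hard}
Let $\Gamma$ be any nontrivial abelian group.
Consider \textsc{Weighted Non-Zero Common Basis} with weights in $\{0,1\}$, where $M_1$ is a partition matroid with classes of size two.
Every randomized algorithm that succeeds with probability at least $2/3$ makes, in the worst case,
\begin{enumerate}
\item[(a)] $\Omega(2^{n/2}/n)$ oracle calls to find an optimal solution;
\item[(b)] $\Omega(2^{n/2}/n)$ oracle calls to find a solution of gap less than $2(\OPT-w^*)$, when $\OPT>w^*$;
\item[(c)] $\Omega(n^{\lceil1/\epsilon\rceil-1})$ oracle calls to find a solution of weight at most $(1+\epsilon)\OPT$, for fixed $0<\epsilon<1/2$.
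\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the algorithm makes at most $q$ calls.
Let $\mathcal{H}=\{J\}$, where $J$ is a uniformly random $(k+1)$-set.
By Lemma \ref{lem:matroid}, the oracles of $M_{\{J\}}$ and $M_\emptyset$ differ only on $T_J$.
So, for fixed random choices of the algorithm, the two runs coincide until $T_J$ is queried.
The run on $M_\emptyset$, stopped after $q$ calls, does not depend on $J$, and it queries or outputs at most $q+1$ sets.
Hence the run on $M_{\{J\}}$ outputs $T_J$ with probability at most $(q+1)/\binom{m}{k+1}$.

In (a) and (b), the only correct output is $T_J$, and we take $k+1=\lfloor m/2\rfloor$.
In (c), take $k+1=\lceil1/\epsilon\rceil-1$.
Then $(1+\epsilon)(k+1)<k+2$, so again the only correct output is $T_J$.
In each case $q+1\ge\frac23\binom{m}{k+1}$, and $n=2m$.
\end{proof}

The hardness does not depend on the oracle model.

\begin{corollary}
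\label{cor:np}
For every fixed nontrivial abelian group, \textsc{Weighted Non-Zero Common Basis} is NP-hard on a class of matroids with polynomial-size descriptions and polynomial-time independence tests.
\end{corollary}

\begin{proof}
Given a graph on $\{1,\ldots,m\}$, let $\mathcal{H}$ be its family of cliques of size $k+1$.
By Lemma \ref{lem:matroid}, independence in $M_{\mathcal{H}}$ can be tested in polynomial time from the graph.
A non-zero common basis of weight $k+1$ exists if and only if $\mathcal{H}\neq\emptyset$.
\end{proof}

\section{The block partition}
\label{sec:blocks}

This section concerns digraphs only and can be read independently of the matroid setting.
Throughout it, $D$ is a digraph with conservative lengths $\ell$ and vertex labels $\varphi$ from an arbitrary abelian group, and $D$ has a non-zero cycle.

Brezovec et al.\ \cite{BCG86} observed that two different cycles on the same vertex set add up to a sum of cycles on smaller sets.
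H\"orsch et al.\ \cite{HIMOS24} used this to pass from a non-zero cycle that is not rigid to one with fewer vertices.
Their step may have to be repeated, and each repetition may double the length.
We show that one step suffices if it starts from a suitable cycle.
Subsection \ref{sec:tours} specifies that cycle, Subsection \ref{sec:reversal} defines its blocks, and Subsection \ref{sec:links} extracts rigid cycles from them.

\subsection{Critical cycles and tours}
\label{sec:tours}

A shortest non-zero cycle $C$ is \emph{critical} if no shortest non-zero cycle has its vertex set properly contained in $V(C)$.
Fix a critical cycle $C$, and write
\[
X=V(C),\qquad\lambda=\ell(C),\qquad g=\varphi(C)\neq0.
\]
A cycle is \emph{proper} if its vertex set is a proper subset of $X$.
Thus every non-zero proper cycle is strictly longer than $\lambda$.
A \emph{tour} is a cycle with vertex set $X$ and length $\lambda$.

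\begin{lemma}
\label{lem:tours}
Every $1$-cover of $X$ has length at least $\lambda$, with equality only if it is a tour.
Every $2$-cover of $X$ of length at most $2\lambda$ is a sum of two tours.
\end{lemma}

\begin{proof}
A $1$-cover has label $g$, so one of its cycles is non-zero.
That cycle has length at least $\lambda$, and more if it is proper, while the other cycles have nonnegative length.
For the second claim, split every vertex into a tail copy and a head copy.
A $2$-cover becomes a $2$-regular bipartite multigraph, which is a union of two perfect matchings.
So it is a sum of two $1$-covers, and the first claim applies to both.
\end{proof}

Hence $C$ is rigid if and only if it is the only tour.
In the rest of this section, $C_1$ and $C_2$ are any two distinct tours and $H=C_1+C_2$.

\begin{lemma}
\label{lem:dichotomy}
Let $F\le H$ be a circulation that is not a tour.
If $2g=0$, then $\varphi(F)=0$.
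If $2g\ne0$, then $F$ is either \emph{light}, meaning that $\varphi(F)=0$ and $\ell(F)<\lambda$, or \emph{heavy}, meaning that $\varphi(F)=2g$ and $\ell(F)>\lambda$.
\end{lemma}

\begin{proof}
We first show that $H$ has a decomposition into proper cycles, some of which sum to $F$.
Suppose that $F\notin\{0,H\}$, and decompose $F$ and $H-F$ into cycles.
If one of these cycles had vertex set $X$, then it and the sum of the others would be $1$-covers of total length $2\lambda$.
By Lemma \ref{lem:tours}, both would be tours, and $F$ would be one of them.
So all the cycles are proper.
If $F\in\{0,H\}$, any decomposition into proper cycles will do.
One exists by the previous case, because an arc of $C_2$ outside $C_1$ forms a proper cycle with a path of $C_1$.

The cycles of the decomposition have nonnegative lengths with sum $2\lambda$, and each non-zero one is longer than $\lambda$.
So at most one of them is non-zero.
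Their labels sum to $2g$.
If $2g=0$, none of them is non-zero.
Otherwise exactly one is, and it has label $2g$.
Then $F$ is heavy if it includes this cycle, and light if it does not.
\end{proof}

\begin{lemma}[Parity property]
\label{lem:parity}
Let $F_1,F_2,F_3\le H$ be circulations with $C_1+F_1=F_2+F_3$.
Then at least one of $F_1,F_2,F_3$ is a tour.
\end{lemma}

\begin{proof}
Suppose that none is, and apply Lemma \ref{lem:dichotomy}.
If $2g=0$, comparing labels gives $g=0$.
So let $2g\ne0$.
If $F_1$ is light, then $\ell(F_2)+\ell(F_3)<2\lambda$, so at most one of $F_2,F_3$ is heavy and $g\in\{0,2g\}$.
If $F_1$ is heavy, then $\ell(F_2)+\ell(F_3)>2\lambda$, so at least one of $F_2,F_3$ is heavy and $3g\in\{2g,4g\}$.
Every case gives $g=0$, a contradiction.
\end{proof}

\subsection{Defining blocks}
\label{sec:reversal}

The arcs common to $C_1$ and $C_2$ partition $X$ into paths, some of which may be single vertices.
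We call these paths the \emph{blocks} of $H$.
Denote them by $P_1,\ldots,P_t$ in the order in which $C_1$ visits them, with indices taken modulo $t$.
A cycle in $H$ that meets a block contains the whole block.
Since a tour through the blocks is determined by their cyclic order, and $C_1\neq C_2$, we have $t\ge3$.

\begin{lemma}[Reversal property]
\label{lem:reversal}
The tour $C_2$ visits the blocks in the order $P_t,\ldots,P_1$.
\end{lemma}

\begin{proof}
Contract every block to a vertex, so that $C_1$ and $C_2$ become arc-disjoint.
A circulation that uses each of their arcs at most once expands to a circulation contained in $H$.
We identify the two.

Let $e$ be an arc of $C_2$, from $u$ to $u'$.
Let $R$ be the path of $C_1$ from $u'$ to $u$, with vertices $u'=v_0,v_1,\ldots,v_k=u$.
We must show that $k=1$, so suppose that $k\ge2$.
Let $S$ be the path of $C_1$ from $u$ to $u'$.
It has an inner vertex $z$, since $e$ is not an arc of $C_1$.
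Let $R'=C_2-e$, a path from $u'$ to $u$ through all vertices.

For an inner vertex $v$ of $R$, put $Q=R[u',v]+R'[v,u]$.
The circulations $e+Q$, $e+R$ and $S+Q$ are contained in $H$, and
\[
C_1+(e+Q)=(e+R)+(S+Q).
\]
The cycle $e+R$ misses $z$.
By Lemma \ref{lem:parity}, $e+Q$ or $S+Q$ is therefore a tour.
Compare its degrees with those of $C_2=e+R'$ in the first case, and with those of $C_1=S+R$ in the second.
This shows that one of the following holds:
\begin{itemize}
\item[$(\alpha_v)$] the paths $R[u',v]$ and $R'[u',v]$ have the same vertex set;
\item[$(\beta_v)$] the paths $R[v,u]$ and $R'[v,u]$ have the same vertex set.
\end{itemize}
Each of $(\alpha_{v_1})$ and $(\beta_{v_{k-1}})$ would give a common arc of $C_1$ and $C_2$.
So $(\beta_{v_1})$ and $(\alpha_{v_{k-1}})$ hold.
By $(\beta_{v_1})$, the path $R'[v_1,u]$ contains $v_{k-1}$ but not $z$.
Hence $z$ precedes $v_{k-1}$ on $R'$, which contradicts $(\alpha_{v_{k-1}})$.
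\end{proof}

After contraction of its blocks, $H$ is thus a cycle with every arc present in both directions.
Such double cycles also appear in the characterization of even digraphs by Seymour and Thomassen \cite{ST87}, which we do not need.

\subsection{Decomposing two tours into links}
\label{sec:links}

By Lemma \ref{lem:reversal}, $H$ has an arc from the end of $P_i$ to the start of $P_{i+1}$, and an arc from the end of $P_{i+1}$ to the start of $P_i$.
These two arcs and two blocks form a cycle $K_i$, which we call a \emph{link} of $H$.
The links are the only proper cycles in $H$.
Each arc between two blocks lies in exactly one link, so
\begin{equation}
\label{eq:links}
H=K_1+\cdots+K_t
\end{equation}
is the only decomposition of $H$ into proper cycles.
Since $t\ge3$, two distinct links are vertex-disjoint or meet in exactly one block.

\begin{lemma}[Rigidity property]
\label{lem:rigid}
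Every link of $H$ is rigid.
\end{lemma}

\begin{proof}
By symmetry, it suffices to consider $K_t$, whose blocks are $P_t$ and $P_1$.
Let $K'$ be a $1$-cover of $V(K_t)$ with $\ell(K')\le\ell(K_t)$, and put
\[
H'=K_1+\cdots+K_{t-1}+K'.
\]
This is a $2$-cover of $X$ of length at most $2\lambda$, so it is a sum of two tours by Lemma \ref{lem:tours}.
The two tours are distinct, because $H'$ contains the proper cycle $K_1$.
Hence everything proved for $H$ applies to $H'$.
The cycles $K_1,\ldots,K_{t-1}$ and the cycles of $K'$ are proper, so they are the links of $H'$.

The links $K_1$ and $K_2$ meet in $P_2$.
So $P_2$ is a block of $H'$, and the other block of the link $K_1$ is $P_1$.
In the same way, $K_{t-2}$ and $K_{t-1}$ meet in $P_{t-1}$, so $P_t$ is a block of $H'$.
Every cycle of $K'$ consists of two blocks of $H'$ and lies in $V(P_1)\cup V(P_t)$.
Thus $K'$ is the link formed by $P_t$ and $P_1$, that is, $K'=K_t$.
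\end{proof}

\begin{theorem}
\label{thm:blocks}
Suppose that the group has no element of order two.
Then one can find in polynomial time a shortest non-zero cycle $C$ and a rigid non-zero cycle $K$ with $V(K)\subseteq V(C)$ and $\ell(K)\le2\ell(C)$.
\end{theorem}

\begin{proof}
Compute the length $\lambda$ of a shortest non-zero cycle by Theorem \ref{thm:cycle}.
Scan the vertices once, deleting a vertex whenever a non-zero cycle of length $\lambda$ survives its deletion.
A shortest non-zero cycle $C$ of the remaining digraph is critical.

For each arc of $C$, compute a shortest $1$-cover of $V(C)$ avoiding that arc, if there is one.
This is an assignment problem.
If no cover of length $\lambda$ is found, then $C$ is rigid and we take $K=C$.
Otherwise we have a second tour $C'$.
The links of $C+C'$ have labels summing to $2g\neq0$ and nonnegative lengths summing to $2\lambda$.
Let $K$ be a non-zero link.
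It is rigid by Lemma \ref{lem:rigid}.
\end{proof}

\section{The prime partition and the lattice}
\label{sec:lattice}

In this section, $M_1$ and $M_2$ have a common basis $B_0$.
Let $L\subseteq\mathbb{Z}^E$ be the group generated by the vectors $\chi_B-\chi_{B_0}$, where $B$ ranges over the common bases.
It does not depend on the choice of $B_0$.

Let $\mathcal{T}_i$ be the family of sets that are tight in $M_i$ for every common basis.
It contains $\emptyset$ and $E$ and is closed under union and intersection.
Following \cite{XF23}, we group together the elements that belong to the same members of $\mathcal{T}_i$, and call the classes the \emph{prime sets} of $M_i$.
Every member of $\mathcal{T}_i$ is a union of prime sets.
Conversely, let $T$ be the smallest member containing a prime set $P$.
For $e\in T\setminus P$, the smallest member containing $e$ lies in $T\setminus P$, and so $T\setminus P\in\mathcal{T}_i$.
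It follows that
\begin{align*}
\Lambda&=\{x\in\mathbb{Z}^E: x(P)=0\text{ for every prime set }P\text{ of }M_1\text{ or }M_2\}\\
&=\{x\in\mathbb{Z}^E: x(T)=0\text{ for every }T\in\mathcal{T}_1\cup\mathcal{T}_2\}.
\end{align*}
The second description shows that $L\subseteq\Lambda$.

\begin{lemma}
\label{lem:generate}
Every $x\in\Lambda$ is an integer combination of vectors $d_C$, where $C$ ranges over the cycles of $D(B_0)$.
\end{lemma}

\begin{proof}
Let $A_i$ be the set of arcs of type $i$ that lie on a cycle.
We claim that $x(P)=0$ for the vertex set $P$ of every weak component of $(E,A_i)$.

Take $i=1$; the case $i=2$ follows by reversing all arcs.
The set $P$ lies in a strong component $S$ of $D(B_0)$.
Let $Z$ be the set of vertices outside $S$ from which $S$ can be reached.
No arc enters $Z$, and no arc of type 1 enters $Z\cup P$.
So both sets are tight for $B_0$ in $M_1$.
Every cycle $C$ lies inside or outside $Z$, which gives $d_C(Z)=0$.
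Its arcs of type 1 belong to $A_1$ and pair each entry $-1$ of $d_C$ with an entry $+1$, which gives $d_C(P)=0$.
By Theorem \ref{thm:exchange}(a), $\chi_B-\chi_{B_0}$ is a sum of vectors $d_C$ for every common basis $B$.
Thus $Z$ and $Z\cup P$ belong to $\mathcal{T}_1$, and the claim follows.

By the claim, there is an integer function $h_1$ on $A_1$, possibly with negative values, whose net inflow at each vertex $v$ is $x(v)$.
Likewise there is an integer function $h_2$ on $A_2$ whose net outflow at $v$ is $x(v)$.
Then $h_1+h_2$ satisfies flow conservation.
Its total value on the arcs entering $v$ is $x(v)$ if $v\notin B_0$, and $-x(v)$ if $v\in B_0$.
Every arc of $A_1\cup A_2$ lies on a cycle, so adding enough cycles makes $h_1+h_2$ nonnegative.
Hence $h_1+h_2$ is an integer combination of cycles $C$, and $x$ is the same combination of the vectors $d_C$.
\end{proof}

\begin{theorem}
\label{thm:lattice}
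For any two matroids with a common basis, $2\Lambda\subseteq L\subseteq\Lambda$.
Consequently, $\Lambda$ is the set of integer vectors in the linear hull of $L$, and twice any such vector belongs to $L$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:generate}, it suffices to show that $2d_C\in L$ for every cycle $C$ of $D(B_0)$.
Give all arcs length zero, and use labels in the group $\mathbb{Z}^E/L$.
Label $v\notin B_0$ by the class of $2\chi_{\{v\}}$, and $v\in B_0$ by the class of $-2\chi_{\{v\}}$.
Then a cycle $C$ is non-zero exactly when $2d_C\notin L$.
Also, $d_K\in L$ for every rigid cycle $K$, by Theorem \ref{thm:exchange}(b).

Suppose that a non-zero cycle exists, and let $C$ be a critical one.
It is not rigid, so there is a second tour $C'$.
The links $K_1,\ldots,K_t$ of $C+C'$ are rigid by Lemma \ref{lem:rigid}.
Now \eqref{eq:links} gives $2d_C=d_{K_1}+\cdots+d_{K_t}\in L$, a contradiction.

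Thus $L$ and $\Lambda$ have the same linear hull.
Since $\Lambda$ is defined by linear equations, it contains every integer vector of that hull.
\end{proof}

Example \ref{ex:wheel} below shows that $L$ can be a proper subgroup of $\Lambda$.

\section{Computing a non-zero common basis}
\label{sec:alg}

From now on, $\Gamma$ has no element of order two.
Subsection \ref{sec:linear} gives the algorithm and shows that it matches the lower bound on the gap.
Subsection \ref{sec:valuated} extends it to valuated matroids.

\subsection{An algorithm for linear weights}
\label{sec:linear}

\begin{algorithm}[H]
\renewcommand{\thealgorithm}{}
\caption{Approximating a minimum-weight non-zero common basis}
\begin{algorithmic}[1]
\State Compute a minimum-weight common basis $B_0$. If there is none, report infeasibility.
\State If $\psi(B_0)\ne0$, return $B_0$.
\State If $D(B_0)$ has no non-zero cycle, report infeasibility.
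\State Compute the cycles $C$ and $K$ of Theorem \ref{thm:blocks} in $D(B_0)$.
\State Return $B_0\sd V(K)$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
Let $\Gamma$ have no element of order two.
The algorithm runs in deterministic polynomial time.
It either correctly reports that no non-zero common basis exists, or returns a non-zero common basis $B$ with
\[
w(B)-w^*\le2(\OPT-w^*).
\]
If $w\ge0$, then also $w(B)\le\frac32\OPT$.
If $\Gamma$ is nontrivial, no algorithm making polynomially many oracle calls achieves a factor smaller than $2$ in the first inequality.
\end{theorem}

\begin{proof}
Line 1 is weighted matroid intersection, and line 2 returns an optimal solution if it applies.
So assume that $\psi(B_0)=0$.
The lengths are conservative by Theorem \ref{thm:exchange}(c), so lines 3 and 4 take polynomial time.
Line 3 is correct by Lemma \ref{lem:lower}.

Since $K$ is rigid, $B=B_0\sd V(K)$ is a common basis by Theorem \ref{thm:exchange}(b).
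It has label $\varphi(K)\ne0$ and gap $\ell(K)$.
Lemma \ref{lem:lower} gives $\ell(C)\le\OPT-w^*$.
Hence
\[
w(B)-w^*=\ell(K)\le2\ell(C)\le2(\OPT-w^*).
\]

Now let $w\ge0$, and put $Y=V(C)\setminus V(K)$.
Then
\[
\ell(K)-\ell(C)=w(Y\cap B_0)-w(Y\setminus B_0)\le w^*.
\]
Thus $w(B)\le w^*+\ell(C)+w^*\le\OPT+w^*$.
The first inequality says that $w(B)\le2\OPT-w^*$.
Averaging the two bounds gives $w(B)\le\frac32\OPT$.

The last claim is Theorem \ref{thm:hard}(b).
\end{proof}

Taking the weights themselves as labels, we obtain the same threshold for the next-to-optimal problem.

\begin{corollary}
Suppose that the common bases do not all have the same weight, and let $w^{**}$ be their second smallest weight.
A common basis $B$ with $0<w(B)-w^*\le2(w^{**}-w^*)$ can be found in polynomial time.
Achieving any smaller factor, and in particular computing a common basis of weight $w^{**}$, takes exponentially many oracle calls.
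\end{corollary}

\begin{proof}
Take $\Gamma=\mathbb{Q}$ and $\psi=w$, and add to both matroids a coloop of weight $0$ and label $-w^*$.
The non-zero common bases are then those of positive gap, so Theorem \ref{thm:main} applies.
The same is true of the instances in Section \ref{sec:hard} with $\Gamma=\mathbb{Z}$ and $g=1$, which gives the lower bound.
\end{proof}

Both bounds in Theorem \ref{thm:main} are attained on six elements.

\begin{example}
\label{ex:wheel}
In Section \ref{sec:hard}, take $m=3$, $k=1$, $\Gamma=\mathbb{Z}$, $g=1$ and $B_0=\{f_1,e_2,e_3\}$.
Then $M_\emptyset$ is the cycle matroid of the complete graph on four vertices, and $M_{\{\{2,3\}\}}$ is the whirl of rank three.
Both give the same digraph $D(B_0)$.
It consists of the blocks $f_1e_1$, $e_2f_2$ and $e_3f_3$, with an arc from the end of each block to the start of each other block.
The two tours have length $1$.
The non-zero link has length $2$, and the algorithm returns $\{f_1,f_2,f_3\}$, of weight $3$.
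For the whirl, $w^*=1$ and $\OPT=2$.
For $M_\emptyset$, every common basis has odd weight, so a tour $C$ gives a vector $d_C\in\Lambda\setminus L$.
\end{example}

\subsection{Valuated matroids}
\label{sec:valuated}

Section \ref{sec:blocks} allows arbitrary conservative arc lengths, and this lets us go beyond linear weights.
A \emph{valuation} of a matroid is a rational function $\omega$ on its bases with the following property.
For all bases $B,B'$ and $x\in B\setminus B'$, there is $y\in B'\setminus B$ such that $B-x+y$ and $B'+x-y$ are bases and
\[
\omega(B)+\omega(B')\le\omega(B-x+y)+\omega(B'+x-y).
\]
Let $\omega_i$ be a valuation of $M_i$, given by an oracle, and let $\omega=\omega_1+\omega_2$.
Let $B_0$ be a common basis maximizing $\omega$.
The gap of a common basis $B$ is now $\omega(B_0)-\omega(B)$.
In $D(B_0)$, give the arc of type $i$ between $x\in B_0$ and $y\notin B_0$ the length $\omega_i(B_0)-\omega_i(B_0-x+y)$.

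Murota \cite{Muro96} showed that $B_0$ can be found in polynomial time and that these lengths are conservative.
He also proved the following for every set $B$ with $|B|=|B_0|$.
\begin{enumerate}
\item[(i)] If $B$ is a basis of $M_i$, then the arcs of type $i$ contain a perfect matching on $B_0\sd B$ of length at most $\omega_i(B_0)-\omega_i(B)$.
\item[(ii)] If the arcs of type $i$ contain a unique shortest perfect matching on $B_0\sd B$, then $B$ is a basis of $M_i$ and the matching has length $\omega_i(B_0)-\omega_i(B)$.
\end{enumerate}

\begin{corollary}
Let $\Gamma$ have no element of order two.
If two valuated matroids have a non-zero common basis, then one whose gap is at most twice the least possible can be found in polynomial time.
\end{corollary}

\begin{proof}
We may assume that $\psi(B_0)=0$.
By (i), the proof of Lemma \ref{lem:lower} shows that a shortest non-zero cycle is no longer than the gap of any non-zero common basis.
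Let $K$ be the cycle given by Theorem \ref{thm:blocks}.
As $K$ is rigid, its arcs of each type form the unique shortest perfect matching of that type on $V(K)$.
By (ii), $B_0\sd V(K)$ is a non-zero common basis of gap $\ell(K)$.
\end{proof}

\section{Concluding remarks}
\label{sec:end}

We have shown that \textsc{Weighted Non-Zero Common Basis} is intractable for every nontrivial group, and that the approximation threshold of its gap is exactly $2$ when the group has no element of order two.
Two questions are not answered here.
For the total weight under nonnegative weights, our ratio is $3/2$, while Theorem \ref{thm:hard}(c) leaves room for an approximation scheme running in time $n^{O(1/\epsilon)}$.
Also, our lower bound does not cover matroids given by matrices, so an exact polynomial algorithm may still exist for linear or graphic matroids.

The block partition explains both appearances of the number two.
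A critical cycle is either rigid, or its double is a sum of rigid links.
Comparing lengths in this sum gives the approximation factor, and comparing incidence vectors gives the inclusion $2\Lambda\subseteq L$.

\end{document}
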